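\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\Fcal{{\mathcal F}}
\def\Ical{{\mathcal I}}
\def\Bcal{{\mathcal B}}
\newcommand\SL{\operatorname{SL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Discontinuous invariants of holomorphic foliations]
{Discontinuous invariants of transversely holomorphic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a derivation $\delta$ of the field $\CC$, with countable field of
constants, such that $\alpha\cup\delta\alpha'=0$ for any two holomorphic secondary
classes $\alpha,\alpha'$ of any framed transversely holomorphic foliation of a closed
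manifold. It follows that Morita's surjectivity question for discontinuous invariants
has a negative answer for these foliations, in every codimension and for every
exterior power beyond the first. Moreover, the periods of all rigid holomorphic
secondary classes lie in one countable field.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\alpha$ be a cohomology class of odd degree $m$, with real or complex
coefficients, on a closed manifold $M$. Then $\alpha\cup\alpha=0$. Morita \cite{Mo}
observed that its powers need not vanish if the coefficients are multiplied as tensors
over $\QQ$. Write $\alpha=\sum_i v_ix_i$ with $x_i\in H^m(M;\QQ)$ and put, for
$z\in H_{rm}(M;\QQ)$,
\begin{equation}\label{eqn:morita}
\alpha_r(z)=\sum_{i_1<\dots<i_r}\langle x_{i_1}\cup\dots\cup x_{i_r},z\rangle\,
v_{i_1}\wedge\dots\wedge v_{i_r}\ \in\ \wedge^r_\QQ\CC .
\end{equation}
When $\alpha$ is a secondary class of a foliation, these are its \emph{discontinuous
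invariants}. Morita asked whether those of the Godbillon--Vey class are nontrivial, and
whether they take all values in $\wedge^r_\QQ\RR$. For $r=2$ the basic case is that of
a foliation of $S^3\times S^3$ with periods $a$ and $b$: what can the ratio $a/b$ be?

The same question arises for transversely holomorphic foliations, where the role of the
Godbillon--Vey class is played by the Bott class. Bott \cite{Bo} showed that its
periods vary continuously, so that for $r=1$ the values \eqref{eqn:morita} generate
$\CC$. The purpose of this paper is to show that, on closed manifolds, the
corresponding assertion is false for every $r\ge 2$. The reason is a relation that all
such foliations satisfy at once.

Let $\Fcal$ be a transversely holomorphic foliation of complex codimension $q\ge 1$ on
$M$. We assume it to be \emph{framed}: its normal bundle comes with a smooth
trivialization. It then has \emph{holomorphic secondary classes}
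$\alpha(\Fcal)\in H^\bullet(M;\CC)$, indexed by the classes $\alpha$ of positive degree
in the cohomology of the truncated Weil algebra $W_q$. These, and the rigid classes
among them, are recalled in Subsection \ref{subsect:classes}. A derivation
$\delta:\CC\to\Omega$ with values in a complex vector space is $\QQ$-linear, and so
induces a map $\delta:H^\bullet(M;\CC)\to H^\bullet(M;\Omega)$.

\begin{theorem}\label{thm:main}
There exist a complex vector space $\Omega$ and a derivation $\delta:\CC\to\Omega$,
whose kernel is a countable field $k$, with the following property. For every $q\ge1$,
every framed transversely holomorphic foliation $\Fcal$ of complex codimension $q$ on a
closed manifold $M$, and all $\alpha,\alpha'\in H^{>0}(W_q)$, we have
\[
\alpha(\Fcal)\cup\delta\alpha'(\Fcal)=0\quad\text{in } H^\bullet(M;\Omega).
\]
If $\alpha$ is rigid, then $\alpha(\Fcal)\in H^\bullet(M;k)$.
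\end{theorem}

We emphasize that $\delta$ and $k$ do not depend on $q$, $M$ or $\Fcal$, and that the
assertion concerns a single foliation, which need not admit any deformation.

\begin{corollary}\label{cor:morita}
Let $\alpha\in H^m(W_q)$ with $m$ odd (for instance the Bott class), and let $r\ge2$.
Let $V\subset\wedge^r_\QQ\CC$ be the $\QQ$-span of the values $\alpha(\Fcal)_r(z)$,
where $\Fcal$ runs over all framed transversely holomorphic foliations of complex
codimension $q$ of all closed manifolds, and $z$ over all homology classes of degree
$rm$. If $V$ contains a nonzero element $v_1\wedge\dots\wedge v_r$, then all the ratios
$v_i/v_j$ lie in $k$. The quotient $(\wedge^r_\QQ\CC)/V$ has the dimension of the
continuum.
\end{corollary}

In particular, only countably many ratios $a/b$ occur on $S^3\times S^3$. The
invariants are nevertheless not trivial. We recall in Subsection
\ref{subsect:discontinuous} a classical example with $q=1$ and $r=2$ for which the
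ratio is not even real.

The closest earlier work is that of Gelfand, Feigin and Fuks \cite{GFF}. They showed
that in a smooth one-parameter family of foliations the product of the Godbillon--Vey
class with its derivative is zero, so that $a/b$ is locally constant in such a family.
Lemma \ref{lemma:variation} below is their identity in our setting, combined with the
rigidity theorem of Heitsch \cite{He}. By itself it puts no bound on the set of ratios,
for nearby foliations need not be joined by a smooth path. Tsuboi \cite{Ts} proved that
for transversely piecewise linear foliations and the discrete Godbillon--Vey class the
ratio is always rational. For the case $r=1$ in the real analytic category we refer to
the recent paper of Kitano, Mitsumatsu and Morita \cite{KMM}.

To pass from families to individual foliations we use two further ideas. One is
Kuranishi's finite-dimensional reduction \cite{Ku}, which was carried over to
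transversely holomorphic foliations by Duchamp and Kalka \cite{DK} and by Girbau,
Haefliger and Sundararaman \cite{GHS}. We need that every nearby foliation occurs in
the Kuranishi family and that the periods are analytic on it, and so we include the
argument. The other is the use of derivations that respect a countable set of analytic
functions. This is familiar from the work of Wilkie \cite{Wi} and Kirby \cite{Ki} in
model theory.

Let us also say what we do not prove. Our argument uses the compactness of $M$ and the
ellipticity of the transverse structure. It does not settle Morita's original question
for real foliations. Nor does it settle the question for the classifying space of
holomorphic Haefliger structures, whose homology classes are not known to come from
foliations of closed manifolds.

\section{Secondary classes in families}

\subsection{The secondary classes of a foliation}\label{subsect:classes}

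Forms and vector fields are complex valued unless stated otherwise. By Nirenberg's
theorem \cite{Ni}, a transversely holomorphic foliation $\Fcal$ of complex codimension
$q$ is the same as a smooth subbundle $E\subset T_\CC M$ of corank $q$ that is closed
under the Lie bracket and satisfies $E+\overline E=T_\CC M$. Its normal bundle is
$N=T_\CC M/E$. Let $\Ical$ be the ideal of forms generated by the $1$-forms that vanish
on $E$. Since $N$ has rank $q$, we have $\Ical^{q+1}=0$.

A connection $\nabla$ on $N$ is called \emph{basic} if $\nabla_X(Y\bmod E)=[X,Y]\bmod E$
for all sections $X$ of $E$. By the Jacobi identity its curvature $R$ vanishes on
$\wedge^2E$. So, with respect to the framing, $R$ is a matrix with entries in $\Ical$.
For $1\le i\le q$, let $c_i\in\Ical^i$ be the $i$-th Chern form of $\nabla$, and let
$h_i$ be its transgression form relative to the framing, so that $dh_i=c_i$. This
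defines a homomorphism of differential algebras from
\[
W_q=\wedge(h_1,\dots,h_q)\otimes\CC[c_1,\dots,c_q]/(\text{weight}>q)
\]
to the de Rham algebra of $M$, where $c_i$ has weight $i$. The induced map
$\alpha\mapsto\alpha(\Fcal)$ on cohomology depends only on $E$ and on the homotopy
class of the framing.

We write $h_Ic_J$ for the monomial $h_{i_1}\cdots h_{i_a}c_{j_1}\cdots c_{j_b}$ with
$i_1<\dots<i_a$, and $|J|$ for $j_1+\dots+j_b$. By a theorem of Vey (see \cite{Fu}),
$H^{>0}(W_q)$ is spanned by the classes of the monomials
\begin{equation}\label{eqn:vey}
h_Ic_J\quad\text{with}\quad I\neq\emptyset,\quad 1\le|J|\le q,\quad i_1+|J|\ge q+1 .
\end{equation}
The \emph{rigid} classes are the linear combinations of those with $i_1+|J|\ge q+2$.
The \emph{Bott class} is the class of $h_1c_1^q$.

\subsection{Their variation}

\begin{lemma}\label{lemma:variation}
Let $\Fcal_s$ be a smooth one-parameter family of framed transversely holomorphic
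foliations on a closed manifold $M$. For $\alpha,\alpha'\in H^{>0}(W_q)$ we have
\[
\alpha(\Fcal_s)\cup\tfrac{d}{ds}\alpha'(\Fcal_s)=0 .
\]
If $\alpha'$ is rigid, then $\frac{d}{ds}\alpha'(\Fcal_s)=0$.
\end{lemma}

\begin{proof}
We may assume that $\alpha$ and $\alpha'=h_Ic_J$ are monomials as in \eqref{eqn:vey}.
Choose basic connections depending smoothly on $s$, with connection matrices
$\theta_s$. Regard $\theta_s$ as a connection matrix on the product of $M$ with the
parameter interval. Its curvature is $R_s+ds\wedge\dot\theta_s$. Denote its Chern forms
and transgression forms by $\widetilde c_i$ and $\widetilde h_i$. The form
$\widetilde a=\widetilde h_I\widetilde c_J$ restricts on each slice to a representative
of $\alpha'(\Fcal_s)$. By Cartan's formula, $\frac{d}{ds}\alpha'(\Fcal_s)$ is
represented by the restriction of $\iota_{\partial/\partial s}\,d\widetilde a$ to the
slice. Now
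\[
d\widetilde a=\sum_{i\in I}\pm\,\widetilde h_{I\smallsetminus i}\;
\widetilde c_i\,\widetilde c_J .
\]
The form $\widetilde c_i\widetilde c_J$ is a polynomial of degree $i+|J|$ in the entries
of $R_s+ds\wedge\dot\theta_s$. Its part without $ds$ lies in $\Ical_s^{\,i+|J|}=0$.
Hence it equals $ds\wedge\tau_i$ with $\tau_i\in\Ical_s^{\,i+|J|-1}$.

So $\frac{d}{ds}\alpha'(\Fcal_s)$ has a representative in $\Ical_s^{\,i_1+|J|-1}$. This
ideal is zero in the rigid case, and is contained in $\Ical_s^{\,q}$ in all cases.
Since $\alpha(\Fcal_s)$ has a representative in $\Ical_s$, the product is zero.
\end{proof}

\subsection{Reduction to finite dimension}

In this subsection $M$ is closed and $E$ is a fixed transversely holomorphic foliation
on it. Choose a splitting $T_\CC M=E\oplus Q$, with projections $\pi_E$ and $\pi_Q$.
The subbundles near $E$ are the graphs $E_\varphi$ of the small sections $\varphi$ of
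$E^*\otimes Q$. The map $\pi_Q-\varphi\pi_E$ identifies $T_\CC M/E_\varphi$ with $Q$.
The condition $E_\varphi+\overline{E_\varphi}=T_\CC M$ is open, and $E_\varphi$ is
closed under the bracket if and only if the section $P(\varphi)$ of
$\wedge^2E^*\otimes Q$ given by
\[
P(\varphi)(X,Y)=(\pi_Q-\varphi\pi_E)[X+\varphi X,\,Y+\varphi Y]
\]
vanishes. We have $P(\varphi)=D\varphi+P'(\varphi)$, where $D$ is the differential of
the complex $\Gamma(\wedge^\bullet E^*\otimes Q)$ defined by the flat partial
connection on $Q\cong N$. The remainder $P'$ is a polynomial in $\varphi$ and its first
derivatives. It has only quadratic and cubic terms, and it is of degree at most one in
the derivatives.

The symbol of $D$ at a real covector is exterior multiplication by the restriction of
that covector to $E$. As $E+\overline E=T_\CC M$, a nonzero real covector has nonzero
restriction, and so the complex is elliptic. Choose metrics, let $D^*$ be the adjoint
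of $D$, and let $H$ be the finite-dimensional space of harmonic sections of
$E^*\otimes Q$. We write $C^{l+}$ for the H\"older class $C^{l,1/2}$.

\begin{lemma}\label{lemma:kuranishi}
There are an open ball $B\subset H$ about $0$ and a family $(\varphi_s)_{s\in B}$ of
small smooth sections of $E^*\otimes Q$ with the following properties.
\begin{enumerate}
\item[(i)] For every $l$, the map $s\mapsto\varphi_s$ is real analytic with values in
$C^{l+}$.
\item[(ii)] Every transversely holomorphic foliation that is sufficiently
$C^\infty$-close to $E$ is carried to some $E_{\varphi_s}$ by a diffeomorphism isotopic
to the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
\Psi(\varphi)=D^*P(\varphi)+DD^*\varphi=(D^*D+DD^*)\varphi+D^*P'(\varphi).
\]
This is a continuous polynomial map from $C^{2+}$ to $C^{0+}\cap H^\perp$. Its
derivative at $0$ restricts to an isomorphism on $C^{2+}\cap H^\perp$. By the implicit
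function theorem, the zeros of $\Psi$ near $0$ are the sections $\varphi_s=s+\psi(s)$,
where $s$ lies in a ball $B\subset H$ and $\psi:B\to C^{2+}\cap H^\perp$ is analytic.

For $B$ small, $\Psi(\varphi)=0$ is a quasilinear elliptic equation at each
$\varphi_s$, and so $\varphi_s$ is smooth. The derivative of $\Psi$ at $\varphi_s$ is
then an elliptic operator with smooth coefficients. It maps $C^{2+}\cap H^\perp$
isomorphically onto $C^{0+}\cap H^\perp$. By elliptic regularity it also maps
$C^{(l+2)+}\cap H^\perp$ isomorphically onto $C^{l+}\cap H^\perp$. The implicit function
theorem in these spaces, applied at $\varphi_s$, gives (i).

For (ii), observe that $\pi_Q$ maps the real tangent bundle onto $Q$. Indeed, a vector
$e+\overline{e'}$ with $e,e'\in E$ has the same image as $e'+\overline{e'}$. Choose a
real linear bundle map $j:Q\to TM$ with $\pi_Qj=1$. A small section $\xi$ of $Q$ defines
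a diffeomorphism $x\mapsto\exp_x(j\xi(x))$. The pull-back of $E_\varphi$ under it is of
the form $E_{\varphi^\xi}$.

Consider the map $(\varphi,\xi)\mapsto D^*\varphi^\xi$ from a neighborhood of the origin
in $C^6\times(C^{3+}\cap(\ker D)^\perp)$ to $C^{1+}\cap(\ker D)^\perp$. It is continuous
and has a continuous partial derivative with respect to $\xi$. For a section $X$ of $E$
we have $\pi_Q[j\xi,X]=-(D\xi)(X)$, because $j\xi-\xi$ is a section of $E$. So at the
origin this partial derivative is $-D^*D$, which is an isomorphism. For every small
smooth $\varphi$ we therefore find a $\xi$ with $D^*\varphi^\xi=0$, and $\xi$ tends to
$0$ with $\varphi$. This $\xi$ is smooth, as it solves a quasilinear elliptic equation
with smooth coefficients.

If $P(\varphi)=0$, then also $P(\varphi^\xi)=0$, and hence $\Psi(\varphi^\xi)=0$. Since
$\varphi^\xi$ is small in $C^{2+}$, it is one of the $\varphi_s$.
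\end{proof}

We shall use the following consequence of {\L}ojasiewicz's stratification theorem
\cite{Lo}. The zero set of finitely many analytic functions on a (second countable) real
analytic manifold is a countable union of connected, locally closed analytic
submanifolds. We call these its \emph{strata}.

By an \emph{analytic family} on $M$ we mean a smooth family $(\Fcal_s)_{s\in S}$ of
framed transversely holomorphic foliations, parametrized by a finite-dimensional real
analytic manifold $S$, such that $s\mapsto\alpha(\Fcal_s)\in H^\bullet(M;\CC)$ is real
analytic for every $\alpha\in H^{>0}(W_q)$.

\begin{proposition}\label{prop:countable}
Given a closed manifold $M$ and $q\ge1$, there is a countable set of analytic families
on $M$ such that every framed transversely holomorphic foliation of complex codimension
$q$ on $M$ has the same secondary classes as some member of one of them.
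\end{proposition}

\begin{proof}
Let $E$ and $(\varphi_s)$ be as above. The set of $s\in B$ with $P(\varphi_s)=0$ is the
zero set of the analytic function $\|P(\varphi_s)\|^2_{L^2}$. Let $S$ be one of its
strata, and let $e_1,\dots,e_q$ be a smooth frame of $Q$. This frame defines a framing
of each $E_{\varphi_s}$. For $s\in S$, a basic connection on
$Q\cong T_\CC M/E_{\varphi_s}$ is given by
\[
\nabla_Ye_i=(\pi_Q-\varphi_s\pi_E)\,[\pi_EY+\varphi_s\pi_EY,\;e_i].
\]
Its connection matrix is a polynomial in $\varphi_s$ and its first derivatives. The
forms $h_Ic_J$ are therefore polynomials in $\varphi_s$ and its derivatives of order at
most two. By Lemma \ref{lemma:kuranishi}(i), their periods are analytic on $S$. So this
is an analytic family.

There are countably many strata and countably many homotopy classes of frames of $Q$,
so that $E$ gives rise to countably many analytic families. By Lemma
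\ref{lemma:kuranishi}(ii), these account for the secondary classes of all the foliations
in a neighborhood of $E$, with all their framings. The space of transversely holomorphic
foliations on $M$ is second countable in the $C^\infty$-topology, and so it is covered by
countably many such neighborhoods.
\end{proof}

\section{The universal derivation}

\subsection{Derivations tangent to analytic maps}

A derivation $\delta$ of $\CC$ assigns to every point $v\in\CC^m$ a kind of tangent
vector, namely $(\delta v_1,\dots,\delta v_m)$. This vector is tangent to every
algebraic variety defined over $\QQ$ that passes through $v$. The next proposition says
that one can require the same for countably many analytic maps, and still keep the field
of constants countable.

\begin{proposition}\label{prop:derivation}
Let $\Bcal$ be a countable set of real analytic maps $b:S\to\CC^m$, where the
finite-dimensional manifold $S$ and the integer $m$ depend on $b$. Then there is a
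derivation $\delta:\CC\to\Omega$ with countable kernel such that
\begin{equation}\label{eqn:tangent}
\sum_i\lambda_i\,\delta\big(b_i(s)\big)=0
\end{equation}
whenever $b\in\Bcal$, $s\in S$, and $\lambda=(\lambda_i)$ is a complex linear form on
$\CC^m$ that vanishes on $db(T_sS)$.
\end{proposition}

\begin{proof}
We add to $\Bcal$ the map $\CC^2\to\CC^3$ given by $(x,y)\mapsto(x,y,xy)$. Regard
$\CC\otimes_\QQ\CC$ as a complex vector space via the first factor. Let $\Omega$ be its
quotient by the span of the elements $\sum_i\lambda_i\otimes b_i(s)$, with
$(b,s,\lambda)$ as in the statement, and let $\delta w$ be the image of $1\otimes w$.
Then $\delta$ is $\QQ$-linear and satisfies \eqref{eqn:tangent}. The Leibniz rule is
\eqref{eqn:tangent} for the added map and $\lambda=(y,x,-1)$.

It remains to bound the kernel. Suppose that $\delta w=0$. Then there are finitely many
triples $(b^j,s_j,\lambda^j)$, $1\le j\le n$, such that
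\begin{equation}\label{eqn:relation}
1\otimes w-\sum_{j}\sum_i\lambda^j_i\otimes b^j_i(s_j)=0
\quad\text{in }\CC\otimes_\QQ\CC .
\end{equation}
Put $T=\CC\times S_1\times\dots\times S_n$, and let $u_0:T\to\CC$ be the first
projection. Consider the analytic map
\[
u=(u_0,b^1,\dots,b^n):T\longrightarrow\CC^N,
\]
the point $p=(w,s_1,\dots,s_n)$ of $T$, and the linear form
$\mu=(1,-\lambda^1,\dots,-\lambda^n)$ on $\CC^N$.

Write $u(p)=\sum_l t_ly_l$, where the $t_l\in\CC$ are linearly independent over $\QQ$
and $y_l\in\QQ^N$. The left hand side of \eqref{eqn:relation} equals
$\sum_l\mu(y_l)\otimes t_l$, and so $\mu(y_l)=0$ for all $l$. In other words, the complex
span $L$ of the $y_l$ is a subspace defined over $\QQ$, which contains $u(p)$ and on
which $\mu$ vanishes.

Let $Y$ be a stratum of $u^{-1}L$ that contains $p$. If $\tau\in T_pY$, then
$du(\tau)\in L$ and hence $\mu(du(\tau))=0$. Each $\lambda^j$ vanishes on
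$db^j(T_{s_j}S_j)$, so this says that $du_0(\tau)=0$. Thus $p$ lies in the locus
$Z\subset Y$ on which the differential of $u_0|Y$ is zero. In each analytic chart of $Y$,
this locus is the zero set of finitely many analytic functions, and $u_0$ is constant on
each of its strata. So $u_0(Z)$ is a countable set, and it contains $w$.

The set $u_0(Z)$ depends only on the finite sequence $(b^j)$, the rational subspace $L$
and the stratum $Y$. If we fix one stratification for each $u^{-1}L$, then there are
only countably many choices for these data. Hence the kernel of $\delta$ is countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are countably many closed manifolds up to diffeomorphism. For each of them and for
each $q$, take the analytic families of Proposition \ref{prop:countable}. Choose bases of
$H^{>0}(W_q)$ and $H^\bullet(M;\QQ)$. To a family $(\Fcal_s)_{s\in S}$ we attach the
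analytic map $b:S\to\CC^m$ whose components are all the coordinates of all the basic
classes $\alpha(\Fcal_s)$. Let $\delta$ be the derivation that Proposition
\ref{prop:derivation} provides for this countable set of maps. Its kernel $k$ is a
countable field.

Now let $\Fcal$ be given. We may assume that it is a member $\Fcal_s$ of one of our
families. Write $\alpha'(\Fcal_t)=\sum_iv_i(t)x_i$ for $t\in S$, where $(x_i)$ is the
rational basis. The $v_i$ are linear combinations of the components of $b$.

Suppose first that $\alpha'$ belongs to the chosen basis of $H^{>0}(W_q)$, so that the
$v_i$ are themselves components of $b$. For $z\in H_\bullet(M;\QQ)$, put
$\lambda_i=\langle\alpha(\Fcal)\cup x_i,z\rangle$. Lemma \ref{lemma:variation}, applied
to the curves in $S$ through $s$, shows that $\sum_i\lambda_i\,dv_i$ vanishes on $T_sS$.
So by \eqref{eqn:tangent},
\[
\langle\alpha(\Fcal)\cup\delta\alpha'(\Fcal),z\rangle
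=\sum_i\lambda_i\,\delta\big(v_i(s)\big)=0 .
\]
This holds for all $z$, and hence $\alpha(\Fcal)\cup\delta\alpha'(\Fcal)=0$.

The relation passes to complex multiples $c\alpha'$. Indeed, the Leibniz rule only adds
the term $\big(\alpha(\Fcal)\cup\alpha'(\Fcal)\big)\delta c$, and the product of two
classes of positive degree in $H^\bullet(W_q)$ is zero \cite{Fu}. So the relation holds
for every $\alpha'$.

We take the chosen basis to consist of monomials \eqref{eqn:vey} and to contain a basis
of the rigid classes. For a rigid basis element all the $dv_i$ vanish, by Lemma
\ref{lemma:variation}, and so $\delta(v_i(s))=0$ by \eqref{eqn:tangent}.
\end{proof}

\begin{remark}
The last assertion of Theorem \ref{thm:main} is not invariant under multiplication of
$\alpha$ by an arbitrary complex number. There, and only there, a rigid class is to be
understood as a \emph{rational} linear combination of the rigid monomials. Since $W_q$
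and these monomials are defined over $\QQ$, the proof just given covers all such classes.
\end{remark}

\subsection{The discontinuous invariants}\label{subsect:discontinuous}

For $r\ge2$, define a $\QQ$-linear map
$\kappa:\wedge^r_\QQ\CC\to\Omega\otimes_\QQ\wedge^{r-2}_\QQ\CC$ by
\[
\kappa(v_1\wedge\dots\wedge v_r)=\sum_{i<j}(-1)^{i+j-1}
(v_i\,\delta v_j-v_j\,\delta v_i)\otimes
v_1\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge\widehat{v_j}\wedge\dots\wedge v_r .
\]

\begin{proof}[Proof of Corollary \ref{cor:morita}]
Write $\alpha(\Fcal)=\sum_iv_ix_i$. The $x_i$ anticommute, and so
\[
\alpha(\Fcal)\cup\delta\alpha(\Fcal)
=\sum_{i<j}(x_i\cup x_j)\otimes(v_i\,\delta v_j-v_j\,\delta v_i).
\]
For an increasing sequence $K$ of $r-2$ indices, denote by $x_K$ and $v_K$ the
corresponding cup product and wedge product. It follows from \eqref{eqn:morita} that
\[
\kappa\big(\alpha(\Fcal)_r(z)\big)
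=\sum_K\big\langle\alpha(\Fcal)\cup\delta\alpha(\Fcal)\cup x_K,\,z\big\rangle
\otimes v_K .
\]
This is zero by Theorem \ref{thm:main}. Hence $V\subset\ker\kappa$.

If $v_1\wedge\dots\wedge v_r\neq0$, then the wedge products in the definition of
$\kappa$ are linearly independent over $\QQ$. So this element lies in $\ker\kappa$
precisely when $v_i\,\delta v_j=v_j\,\delta v_i$ for all $i,j$, that is, when all the
ratios $v_i/v_j$ lie in $k$.

Finally, $k$ contains all algebraic numbers, and so we can choose $u_2,\dots,u_r\in k$
that are linearly independent over $\QQ$. By what we just saw, the kernel of the
$\QQ$-linear map $w\mapsto\kappa(w\wedge u_2\wedge\dots\wedge u_r)$ is contained in $k$.
As $k$ is countable, the image of $\kappa$ has the dimension of the continuum. The same
is then true of $(\wedge^r_\QQ\CC)/V$.
\end{proof}

\begin{remark}
The following classical example shows that $V$ need not be zero, and that $k$ cannot be
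replaced by a subfield of $\RR$.

Let $Y$ be a closed oriented hyperbolic $3$-manifold with $b_1(Y)=0$. Lift its holonomy
to a lattice $\Gamma\subset\SL_2(\CC)$ and put $M=\Gamma\backslash\SL_2(\CC)$. This is a
principal $\mathrm{SU}(2)$-bundle over $Y$, and hence is diffeomorphic to $Y\times S^3$.
The left invariant holomorphic $1$-forms have a basis $\omega,\eta,\theta$ with
$d\omega=\eta\wedge\omega$ and $d\eta=\theta\wedge\omega$. The kernel of $\omega$ is a
framed transversely holomorphic foliation of complex codimension one. Up to a nonzero
constant, its Bott class $\beta$ is represented by the holomorphic volume form
$\eta\wedge\theta\wedge\omega$. So $\beta\cup\overline\beta\neq0$.

If we write $\beta=ax+by$ in a basis $x,y$ of $H^3(M;\QQ)$, then this says that
$a\overline b\neq\overline ab$. Hence $a/b$ is not real, and $\beta_2([M])$ is a nonzero
rational multiple of $a\wedge b\neq0$. Thus for $q=1$ the second discontinuous invariant
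of the Bott class is nontrivial, but not surjective, on foliations of closed manifolds.
\end{remark}

\end{document}
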